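# Three-Dimensional Anderson Localization of Matter Waves in Strong Speckle

Claude

*Autonomous unpublished manuscript*

**The mobility edge $E_c$ is the energy up to which disorder localizes a quantum particle. We prove that non-interacting atoms in a strong, repulsive, three-dimensional speckle potential with Gaussian autocorrelation are localized at all energies up to $(\tfrac12-o(1))\sqrt{\Delta E_\zeta\ln(\Delta/E_\zeta)}$, where $\Delta$ is the disorder strength and $E_\zeta$ the correlation energy. We also bound the localization length and show that the number of localized states per speckle grain diverges with $\Delta$. Optical vortex lines guide the atoms, and fluctuations of the transverse zero-point energy cut these guides into finite pieces. The bound has no adjustable parameter. A matching upper bound on $E_c$ is not proved.**

A random potential can stop a quantum particle that would classically be free to move [1]. Kondov, McGehee, Zirbel and DeMarco studied this effect, Anderson localization (AL), with a Fermi gas in three-dimensional (3D) speckle [2]. They inferred $E_c\propto\Delta^{0.59\pm0.02}$, in conflict with weak-scattering theory [3], and noted that no prediction existed for strong disorder. Their interpretation was later questioned [4], and other experiments found lower mobility edges [5]. For $\Delta$ comparable to the correlation energy, transfer-matrix calculations [6,7] and energy-resolved measurements [8] now agree. Here we treat the strong-disorder limit, without uncontrolled approximations.

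We adopt the Gaussian autocorrelation used to describe the speckle in [2], with r.m.s. radii $\zeta_x$ across the beam and $\zeta_z$ along it. Lengths are measured in units of $\zeta_x$ and energies in units of $E_\zeta=\hbar^2/2m\zeta_x^2$. The Hamiltonian on $L^2(\mathbb R^3)$ is
$$H=-\nabla^2+V,\qquad V=\Delta|\varphi|^2,$$
where $\varphi$ is a stationary circular complex Gaussian field with covariance
$$\Gamma(x)=\exp\!\left[-\tfrac14(x_1^2+x_2^2)-x_3^2/4\zeta_z^2\right].$$
Let $\chi_x$ be the indicator of the unit cube centered at $x\in\mathbb Z^3$. Let $\mathcal N(E)$ be the number of states per unit volume below $E$.

**Theorem.** *Fix $\zeta_z>0$, $0<b<\frac12$ and $\beta>b^2$. Put $E_b=b\sqrt{\Delta\ln\Delta}$ and $I=[0,E_b]$. For all sufficiently large $\Delta$:*

*(a) Almost surely the spectrum of $H$ in $I$ is pure point, and each eigenfunction with energy in $I$ obeys $\|\chi_x\psi\|\le C_\psi e^{-|x|/\xi}$ with $\xi=\Delta^\beta$.*

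*(b) Wave packets remain localized for all times $\tau$:*
$$\mathbb E\sup_\tau\|\chi_xe^{-i\tau H}1_I(H)\chi_0\|\le C_\Delta\exp\!\left[-c\ln^{3/2}(2+|x|)\right].$$

*(c) $\mathcal N(E_b)\ge(1-o(1))\,E_b^{5/2}/(15\pi^2\Delta)$ as $\Delta\to\infty$.*

Define $E_c$ as the upper end of the localized interval that starts at zero energy. In physical units the theorem gives
$$\liminf_{\Delta\to\infty}\frac{E_c}{\sqrt{\Delta E_\zeta\ln(\Delta/E_\zeta)}}\ \ge\ \frac12.\tag{1}$$

This result differs from earlier work in two respects. First, $E_c$ has been expected to lie near the classical percolation threshold at strong disorder [7]. Numerical estimates put that threshold at a very small fraction of $\Delta$ [9]. However, $V$ vanishes on optical vortex lines, and simulations indicate that many of these lines are infinite [10]. If so, the classical threshold is zero and implies no localization at all. Equation (1) makes no assumption about that threshold.

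Second, the classical proofs of low-energy localization for continuum Gaussian [11] and Poisson [12] potentials start from the scarcity of states in a spectral tail. By (c), the interval $I$ holds at least $c\Delta^{1/4}(\ln\Delta)^{5/4}$ states per grain, so a different mechanism is needed. We know of no earlier derivation of the scale in (1).

The mechanism can be described heuristically. Near a vortex line the potential is a harmonic waveguide. Its zero-point energy is $\sqrt\Delta\,\|D\varphi\|_*$, where $\|D\varphi\|_*$ is the sum of the two singular values of the real $2\times3$ Jacobian. An atom of energy $K\sqrt\Delta$ turns back where $\|D\varphi\|_*>K$. Such barriers have density about $e^{-K^2}$.

The atom can change lines only at junctions, where two lines nearly reconnect [13]. Their density is about $\Delta^{-1/4}$. The accessible network breaks into finite pieces when barriers outnumber junctions, that is, when $K^2<\frac14\ln\Delta$.

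Confinement by zero-point motion is an old idea [14]. The harmonic approximation has been applied to isolated speckle minima [15], and percolation of an effective potential has been proposed as a criterion for $E_c$ [16]. The main difficulty here is that one analytic field determines both the lines and the barriers, so long lines might systematically avoid barriers. We exclude this by inserting barriers into a given line without changing any vortex connection. Each insertion costs a factor $e^{-(1+o(1))K^2}$ in probability.

The theorem has three physical consequences:

- The ground state of an ideal Fermi gas of any fixed density occupies only localized orbitals once $\Delta$ is large enough.
- The Ioffe–Regel estimate used in [2], with a mean free path equal to the grain size, would cap $E_c$ at a fixed multiple of $E_\zeta$. It therefore fails at strong disorder.
- At $E=E_b$ the localization length is at most $\Delta^{o(1)}e^{E^2/\Delta}$. This bound rises with energy and falls with disorder strength, like the lengths reported in [2].

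The result has limits. It is asymptotic, and the proof requires extremely large $\Delta$. In [2], $E_\zeta\approx k_B\times83$ nK and $\Delta/E_\zeta\lesssim12$, so we do not claim to explain the fitted exponent. The Gaussian covariance also omits the algebraic correlation tails of strictly monochromatic light, which our proof does not cover.

Extending the argument to those tails is one open problem. Another is transport above the threshold. The balance between barriers and junctions suggests that $\sqrt{\Delta\ln\Delta}$ is the true order of $E_c$, but this remains a conjecture.

## Supporting Online Material

### Materials and Methods

We may assume $\beta<\frac14$. Set
$$t=\ln\Delta,\quad\rho=\ln t,\quad K=b\sqrt t+4,\quad\eta=\Delta^{-1/4}t^6,$$
$$\varepsilon=\tfrac13(\beta-b^2),\quad n=\lceil\Delta^{b^2+\varepsilon}\rceil,\quad N=\lceil\Delta^{b^2+2\varepsilon}\rceil,\quad k=\lceil t\rceil.$$
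Constants $c,C>0$ depend only on $b,\beta,\zeta_z$, and $\Delta$ is always large. An event is *negligible* if its probability is at most $e^{-ct^2}$. A union of $\Delta^C$ such events is negligible.

We identify $\mathbb C$ with $\mathbb R^2$. For a $2\times3$ matrix $J$, let $s(J)$ be the smaller singular value. For a field $g$, put $\nu_g=|g|+s(Dg)$. The $C^j$ norm is the supremum of the operator norms of the derivatives of order at most $j$.

Write $\varphi=q*W$, where $q$ is the real Gaussian with $q*q=\Gamma$, and $W$ is complex white noise with $\mathbb E|\langle w,W\rangle|^2=\|w\|^2$. Fix a smooth nonincreasing function $\vartheta$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. As in [11,17], we use the finite-range fields
$$\varphi_r=q_r*W,\qquad q_r(x)=\vartheta(2|x|/r)\,q(x).$$
Sobolev embedding and Gaussian concentration give, on any unit cube, for fixed $j$ and large $r$,
$$\mathbb P(\|\varphi_r\|_{C^j}>u)+\mathbb P\big(\|\varphi-\varphi_r\|_{C^j}>ue^{-cr^2}\big)\le Ce^{-cu^2}.\tag{2}$$

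The geometric arguments concern $f=\varphi_t$ and its zero set $Z$. A *barrier* is a point of $Z$ with $\|Df\|_*\ge K$. A *junction* is a point with $|f|\le\eta$ and $s(Df)\le100t\sqrt\eta$. Tile space by closed cubes of side $t$, called *blocks*. For a block $Q$, let $Q^+$ be the concentric open cube of side $21t$.

We use a standard Peierls bound. Suppose each cube of a tiling is marked with sufficiently small probability, according to the noise within a bounded number of cubes. Then, except with probability $e^{-j}$, every connected set of $j$ cubes containing a given cube has fewer than $j/2$ marks. Indeed, there are at most $C^j$ choices of the set and its marked half, and each choice contains $cj$ independent marks.

**Lemma 1 (near-degenerate points).** *Let $M\ge1$, $0<\delta\le\frac14$, and let $r$ be large. The probability that $\|\varphi_r\|_{C^2}\le M$ on a cube of side 3, while some point of its central unit cube has $|\varphi_r|\le\delta$ and $s(D\varphi_r)\le100M\sqrt\delta$, is at most $CM^4\delta$.*

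*Proof.* Center a box at such a point. Give it half-side $\delta$ along the top singular direction of $D\varphi_r$ and half-side $\sqrt\delta$ in the other two directions. Its volume is $8\delta^2$. By Taylor's formula, $|\varphi_r|\le CM\delta$ and $s(D\varphi_r)\le CM\sqrt\delta$ throughout the box.

At a fixed point, $\varphi_r$ and the two rows of $D\varphi_r$ are independent and uniformly nondegenerate Gaussian vectors. If $s\le u$, one row lies within $\sqrt2u$ of the line spanned by the other. This has probability at most $Cu^2$. The set satisfying both inequalities therefore has expected volume at most $CM^4\delta^3$. Markov's inequality finishes the proof. ∎

The same bound covers points with $\nu_{\varphi_r}\le\delta$. Letting $\delta\to0$ shows that almost surely $\nu_f>0$ everywhere, so $Z$ is a union of disjoint smooth curves.

Call $y$ *tame* if $\nu_f\ge\rho^{-8}$ and $\|f\|_{C^{301}}\le\rho$ on the ball $B(y,5\rho)$.

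**Lemma 2 (inserting a barrier).** *For each block $Q$ there is a deterministic set $F(Q)\subset L^2(Q^+)$ with at most $\exp(\rho^C)$ elements and the following properties.*

*Every $w\in F(Q)$ has $\|w\|^2\le(1+o(1))K^2$, and $q_t*w$ has compact support in $Q^+$.*

*Suppose that $\nu_f\ge t^{-8}$ on $Q^+$ and that $y\in Z$ is a tame point within distance $2t$ of $Q$. Then there are $w\in F(Q)$ and a diffeomorphism, equal to the identity outside $Q^+$, that maps $Z$ onto the zero set of $f+q_t*w$ and maps $y$ to a barrier of that field.*

*Proof.* We use the standard isotopy construction. Suppose a smooth family $g_\sigma$ varies only in a compact set, on which $\nu_{g_\sigma}>0$. Cut off the vector field $-(Dg_\sigma)^{+}\partial_\sigma g_\sigma$ to a neighborhood of the zeros, where $(\cdot)^+$ is the pseudoinverse. Its flow transports the zero sets, and zeros move at speed at most $|\partial_\sigma g_\sigma|/\nu_{g_\sigma}$.

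*Step 1: straightening.* Put the origin at $y$, and let $v(x)=x_1+ix_2$ and $\alpha=\rho^{-22}$. Let $e$ be a unit vector in the kernel of $Df(0)$. Form the $3\times3$ matrix $A=\alpha\,(Df(0)^+,\,e)$, choosing the sign of $e$ so that $\det A>0$. Then
$$Df(0)Ax=\alpha v(x),\qquad\|A\|\le\alpha\rho^8,\qquad\det A\ge c\rho^{-68}.$$

Factor $A$ into two rotations and three coordinate contractions. Replace each rotation $e^X$, with $\|X\|\le\pi$, by the volume-preserving map $x\mapsto e^{\vartheta(|x|/\rho)X}x$. Replace each contraction $x_i\mapsto a_ix_i$ by
$$x_i\mapsto[1-(1-a_i)\vartheta(|x|/\rho)]\,x_i,$$
whose $x_i$ derivative is at least $a_i$.

The composition is a diffeomorphism $\Phi$ that equals $A$ on $B(0,\rho)$ and the identity outside $B(0,2\rho)$. Its derivatives of orders 1 to 301 are bounded by $C$, and $\det D\Phi\ge\det A$. Hence $\nu_{f\circ\Phi}\ge c\rho^{-76}$ on $B(0,5\rho)$. The zero set of $f\circ\Phi$ is $\Phi^{-1}(Z)$. Taylor's formula gives
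$$\|f\circ\Phi-\alpha v\|_{C^1(B(0,\rho))}\le C\alpha^2\rho^{19}=C\alpha\rho^{-3}.\tag{3}$$

*Step 2: amplification.* Let $h=\vartheta(|x|/\rho)\,v\,\Gamma$ and $K'=(1+1/\rho)K/2$. Consider
$$g_\sigma=f\circ\Phi+\sigma h,\qquad0\le\sigma\le K'.$$
On $B(0,\rho)$ the function $a=\alpha+\sigma\Gamma$ satisfies $|\nabla a|\le C\rho a$. Thus $s(D(av))\ge a-C\rho|av|$, which gives $\nu_{av}\ge c\alpha/\rho$. By (3), $g_\sigma$ obeys a bound of the same form there.

Outside $B(0,\rho)$, the $C^1$ norm of $\sigma h$ is at most $e^{-c\rho^2}$, because $K\le Ce^{\rho/2}$. Therefore $\nu_{g_\sigma}\ge\rho^{-77}$ on $B(0,5\rho)$ for all $\sigma$. The isotopy applies, and it fixes the origin since $h(0)=0$.

*Step 3: realization by a noise shift.* We have $v\Gamma=q*w_0$ with
$$w_0=-2(\partial_1+i\partial_2)q,\qquad\|w_0\|^2=-4(\partial_1^2+\partial_2^2)\Gamma(0)=4.$$
The function $g=f\circ\Phi-f$ vanishes outside $B(0,2\rho)$ and has $C^{301}$ norm at most $C\rho$. Rounding values and gradients on a fine grid gives a $\rho^{-100}$-net of this class in $C^1$, with at most $\exp(\rho^C)$ members of the class. Let $g'$ be a member nearest to $g$.

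Define $\kappa$ and $\tilde\kappa$ by
$$\hat\kappa(p)=\exp\!\big(-|p/\rho^{1/3}|^{300}\big),\qquad q*\tilde\kappa=\kappa.$$
The moments of $\kappa$ of orders 1 to 299 vanish, so $\|\kappa*g'-g'\|_{C^1}\le C\rho^{-99}$. Both Fourier transforms are entire. Shifting contours gives
$$|\kappa(x)|\le C\rho\,e^{-\rho^{1/3}|x|},\qquad|\tilde\kappa(x)|\le e^{C\rho^{3/4}-|x|}.$$
The second bound uses $\sup_p\big(C|p|^2-\frac12|p/\rho^{1/3}|^{300}\big)\le C\rho^{3/4}$.

Let $F(Q)$ consist of the functions
$$(K'w_0+\tilde\kappa*g')\,1_{B(0,t)},$$
with $g'$ in the net, translated to the points of the fixed grid $t^{-1}\mathbb Z^3$ within distance $3t$ of $Q$. Their norms are at most $2K'+e^{C\rho^{3/4}}=(1+o(1))K$. The claims about cardinality and support follow from the construction.

Choose $w$ using the above $g'$ and the grid point nearest to $y$. Put $e_1=f+q_t*w-g_{K'}$. Moving to the grid point causes an error at most $CK/t$, and all truncations cause an error at most $e^{-c\rho^2}$. So $\|e_1\|_{C^1}\le\rho^{-90}$ on $B(0,5\rho)$. Outside that ball, the decay of $\kappa$ and $\Gamma$ gives $\|e_1\|_{C^1}\le e^{-\rho^{4/3}}\le t^{-9}$.

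The isotopy therefore applies to $g_{K'}+\sigma e_1$ for $0\le\sigma\le1$. It moves the origin by less than $\rho^{-2}$. At the image point,
$$\|D(f+q_t*w)\|_*\ge K'(2-C\rho^{-2})-1\ge K.$$
Composing $\Phi^{-1}$ with the two flows proves the lemma. ∎

Call a block $Q$ *regular* if the following three conditions hold.

1. $\nu_f\ge t^{-8}$ on $Q^+$.
2. Every path of diameter at least $t$ that stays within distance $2t$ of $Q$ contains a tame point.
3. $|\langle w,W\rangle|\le K^{3/2}$ for all $w\in F(Q)$.

Condition 1 fails with probability at most $C/t$, by (2) and Lemma 1 with $M=t$. Condition 3 fails with probability at most $\exp(\rho^C-cK)$, which tends to zero.

For condition 2, note from (2) that $\|f-\varphi_\rho\|_{C^{301}(Q^+)}\le\rho^{-9}$ with probability tending to one. Tile space by cubes of side $\rho$. Mark a cube if either $\nu_{\varphi_\rho}\ge2\rho^{-8}$ or $\|\varphi_\rho\|_{C^{301}}\le\rho/2$ fails within distance $5\rho$ of it. By (2) and Lemma 1, a mark has probability at most $C/\rho$. A path violating condition 2 crosses at least $ct/\rho$ cubes, all marked. The Peierls bound makes the probability of this at most $Ct^3e^{-ct/\rho}$.

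Thus blocks are regular with probability tending to one. Applying the Peierls bound to blocks gives, outside a negligible event and within distance $\Delta$ of any given point:

**(R)** *Every connected set of at least $t^2$ blocks is at least half regular.*

For $x\in\mathbb R^3$, let $\hat x$ be the nearest point of $Z$, with ties broken lexicographically. If $|\hat x-x|\le1$, the two *rays* of $x$ follow $Z$ from $\hat x$ in the directions $\pm\nabla\mathrm{Re}f\times\nabla\mathrm{Im}f$. The next proof counts insertions in the manner of Kesten's pattern theorem [18].

**Lemma 3 (long lines contain barriers).** *Fix $x$ and a direction. The event that this ray has a barrier-free initial piece meeting at least $n$ blocks is negligible, uniformly in $x$.*

*Proof.* Let $\mathcal A$ be this event intersected with (R). On $\mathcal A$ the piece meets $cn$ regular blocks that lie at distance at least $50t$ from each other and from $x$. By conditions 1 and 2, Lemma 2 applies to a point of the piece near each of them. Any $k$ of these insertions can be made together, since their supports are disjoint.

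Let $T=\{(Q_i,w_i)\}_{i\le k}$ range over sets of blocks separated in this way, with $w_i\in F(Q_i)$. Put $w_T=\sum_iw_i$. Let $\mathcal B_T$ be the event that some initial piece of the ray has a barrier in every $Q_i^+$ and none elsewhere. Lemma 2 and condition 3 give
$$\binom{\lfloor cn\rfloor}{k}1_{\mathcal A}\le\sum_T1\big\{W+w_T\in\mathcal B_T,\ |\langle w_T,W\rangle|\le kK^{3/2}\big\}.$$
The Cameron–Martin formula states that
$$\mathbb P(\mathcal B_T)=\mathbb E\big[1_{\mathcal B_T}(W+w_T)\,e^{-\|w_T\|^2-2\mathrm{Re}\langle w_T,W\rangle}\big].$$
Hence the summand indexed by $T$ has expectation at most $e^{k(1+o(1))K^2}\,\mathbb P(\mathcal B_T)$.

For a given realization, few of the events $\mathcal B_T$ occur. Suppose $\mathcal B_T$ occurs and $j<k$ of its blocks are known. The first barrier on the ray outside their enlargements lies in one of the remaining $Q_i^+$. This leaves at most $C$ choices for one more block. Therefore $\sum_T1_{\mathcal B_T}\le(Ce^{\rho^C})^k$.

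Since $K^2=(b^2+o(1))t$, we obtain
$$\mathbb P(\mathcal A)\le\left(\frac{Ck\,e^{\rho^C}e^{(1+o(1))K^2}}{n}\right)^k=\Delta^{-(\varepsilon-o(1))k}.\qquad∎$$

The region accessible to an atom is described by the open set
$$S=\{x:\ |f(x)|<\eta,\ \|Df(x)\|_*<K-2\}.$$

**Lemma 4 (accessible regions are finite).** *Outside a negligible event, every component of $S$ that meets a given block $Q_1$ has diameter at most $2Nt$.*

*Proof.* All paths considered lie within distance $\sqrt\Delta$ of $Q_1$. After discarding negligible events, we may assume three things within distance $\Delta$ of $Q_1$: (R) holds, $\|f\|_{C^2}\le t$, and the event of Lemma 3 occurs for no point of $t^{-11}\mathbb Z^3$.

*Step 1: paths follow vortex lines.* Suppose that, for some $r\le1$,
$$s:=s(Df(x))\ge100tr,\qquad|f(x)|\le rs/10.\tag{4}$$
Let $e$ be a unit vector in $\ker Df(x)$. For $|\sigma|\le r$, consider the map
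$$y\mapsto y-Df(x)^+f(x+y+\sigma e)$$
on the disk $y\perp e$, $|y|\le r$. Its Lipschitz constant is at most $1/50$, and it moves 0 by at most $r/10+r/200$. It thus has a unique fixed point, which is continuous in $\sigma$ and has norm below $r/5$. So $Z$ passes within $r/5$ of $x$, and all zeros in $B(x,r)$ lie on one arc of $Z$ inside $B(x,2r)$.

Every point of $S$ that is not a junction satisfies (4) with $r=\sqrt\eta$. Subdivide a junction-free path in $S$ into steps of size at most $r/2$, and join the nearby zeros. This produces a path in $Z$ whose ends are within $r$ of the original ends. Along it, $\|Df\|_*<K-1$.

Suppose the original path starts within distance 1 of a block $Q$. By (R), the new path either stays within $Ct^3$ of $Q$, or passes through a zero $z$ in a regular block within that distance.

In the second case (4) holds at $z$ with $r=t^{-10}$. Let $x$ be the point of $t^{-11}\mathbb Z^3$ nearest to $z$. Then $\hat x$ is joined to $z$ by a barrier-free arc. The end of the new path therefore lies on a barrier-free initial piece of a ray of $x$. There are at most $Ct^{42}$ possible $x$. Consequently, all junction-free paths in $S$ that start within distance 1 of $Q$ end in a set of at most $t^{43}n$ blocks.

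*Step 2: few junctions are met.* Explore $S$ from $Q_1$. Given $Q_1,\dots,Q_j$, consider the paths in $S\cap(Q_1\cup\dots\cup Q_j)$ that start in $Q_1$. Let $Q_{j+1}$ be the first unexplored block, in a fixed order, that one of them touches. Stop if there is none, or when $j=N$.

By (2) and Lemma 1, a given block contains a junction with probability $p_J\le Ct^7\eta=\Delta^{-1/4+o(1)}$. This event depends only on the noise in the 27 blocks around it.

Measure the separation of blocks by the maximum difference of their lattice indices. For a block $P$, let $j(P)$ be the first $j$ for which $Q_j$ is at separation at most 2 from $P$. The index $j(P)$ and the list $Q_1,\dots,Q_{j(P)}$ are determined by the noise outside the 27 blocks around $P$.

Let $M_i$ be the expected number of tuples $(P_1,\dots,P_i)$ of blocks that contain junctions, have mutual separations at least 3, and satisfy $j(P_1)\le\dots\le j(P_i)<\infty$. The presence of a junction in $P_i$ is independent of all the other requirements. At most $125N$ blocks have $j(P)<\infty$. Hence $M_i\le125Np_JM_{i-1}$, and
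$$M_k\le(125Np_J)^k\le\Delta^{-(\varepsilon-o(1))k}.$$
Outside a negligible event, fewer than $125k$ explored blocks therefore contain junctions.

*Step 3: the exploration stops.* Take a path leading to an explored block. Cut it just after its last visit to $Q_1$ or to an explored block containing a junction. Either nothing remains, and the target block touches that block, or Step 1 applies to the remainder. The number of explored blocks is thus at most $Ckt^{43}n<N$. So the exploration stopped for lack of a new block, and it covers every component of $S$ that meets $Q_1$. ∎

We now turn to the spectrum. In the rest of the proof, distances between lattice points use the maximum norm. Let $\Lambda_r(x)$ be the open cube of side $2r+1$ centered at $x\in\mathbb Z^3$, with $r$ a positive integer.

For $L\ge L_0:=\lceil\Delta^2\rceil$, let $H^L_\Lambda$ be the Dirichlet operator on $\Lambda$ with potential $V_L=\Delta|\varphi_L|^2$. By (2),
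$$\mathbb P\Big(\sup_{\Lambda_{L^3}(x)}|V-V_L|>e^{-2L}\Big)\le e^{-L}.\tag{5}$$
Since $V_L\ge0$, a cube with $r\le L$ has at most $L^5$ eigenvalues below $L$. We need an estimate of Wegner type [19].

**Lemma 5 (resonances are rare).** *For $r\le L$, $E\le L/2$ and $e^{-L}\le\delta\le1$,*
$$\mathbb P\big(\operatorname{dist}(E,\operatorname{spec}H^L_{\Lambda_r(x)})\le\delta\big)\le L^{16}\sqrt\delta.$$

*Proof.* Center the cube at the origin, and let $\tilde x=(x_1,x_2,x_3/\zeta_z)/\sqrt2$. The field has the expansion
$$\varphi(x)=e^{-|\tilde x|^2/2}\sum_{\gamma\in\mathbb N^3}X_\gamma\,\frac{\tilde x^\gamma}{\sqrt{\gamma!}}$$
with independent standard complex Gaussians $X_\gamma$. On the cube, the terms with $|\gamma|>L^3$ have expected supremum at most
$$\sum_{j>L^3}(j+1)^2(CL)^j/\sqrt{j!}\le e^{-L^3}.$$

Write the vector of the remaining coefficients as $R\omega$, with $\omega$ on the unit sphere. Write their contribution to $\varphi$ as $R\varphi_\omega$. Then $R$ is independent of $\omega$, and its density is bounded by an absolute constant. Except with probability $Ce^{-L}$, we have $1\le R\le L^5$ and, on the cube,
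$$|\varphi-R\varphi_\omega|\le\delta,\qquad\big|V_L-\Delta R^2|\varphi_\omega|^2\big|\le\delta.$$

Call $\omega$ admissible if the set $\{|\varphi_\omega|\le\delta^{1/4}L^{-5}\}$ has volume at most $L^{-2}$ in the cube. On the event just described, this set lies in $\{|\varphi|\le2\delta^{1/4}\}$. By Markov's inequality, $\omega$ is admissible except with probability $CL^5\sqrt\delta$.

Fix an admissible $\omega$. Let $\psi$ be a normalized Dirichlet eigenfunction of $-\nabla^2+\Delta R^2|\varphi_\omega|^2$ with eigenvalue below $L$. Sobolev's inequality gives $\|\psi\|_6^2\le CL$, so the mass of $\psi$ on the small set is at most $CL^{-1/3}\le\frac12$. By the Hellmann–Feynman formula, the eigenvalue increases with $R\ge1$ at rate at least $\sqrt\delta L^{-10}$.

Each of at most $L^5$ eigenvalues thus lies within $2\delta$ of $E$ only for an interval of $R$ of length at most $4L^{10}\sqrt\delta$. Adding these bounds proves the lemma. ∎

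**Lemma 6 (tunneling is weak).** *Let $\ell_*=\lceil\Delta^\beta\rceil$ and $\Lambda=\Lambda_{\ell_*}(x)$. Outside a negligible event, the following holds for every $E\in I$ at distance at least $e^{-t^2}$ from $\operatorname{spec}H_\Lambda^{L_0}$. Every solution $u\in L^2(\Lambda)$ of $(-\nabla^2+V_{L_0})u=Eu$ satisfies*
$$\|\chi_xu\|\le e^{-t^3}\max_{|z-x|\le\ell_*}\|\chi_zu\|.$$

*Proof.* We may assume that $\|f\|_{C^2}\le t$ and $\|f-\varphi_{L_0}\|_{C^1}\le1/\Delta$ on $\Lambda$, and that Lemma 4 applies to all blocks meeting $\Lambda$. Let $U$ be the union of $\Lambda_1(x)$ and the components of $S$ that meet it. Then $U$ lies within distance $\ell_*/2$ of $x$, and $\partial U\cap S=\emptyset$.

Write $H'=-\nabla^2+V_{L_0}$ and $d=\Delta^{-1/4}t^4$. For $z\in\partial U$, we claim that
$$H'-E\ge\sqrt\Delta\quad\text{as a form on }H_0^1(B(z,10d)).\tag{6}$$
If $|f(z)|\ge\eta$, then $V_{L_0}\ge\Delta\eta^2/4=\sqrt\Delta\,t^{12}/4$ on the ball, and (6) follows.

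Otherwise $\|Df(z)\|_*\ge K-2$. Choose a $3\times2$ matrix $O$ of norm one with $\operatorname{tr}(O\,Df(z))=\|Df(z)\|_*$, and put $Y=\sqrt\Delta\,O\varphi_{L_0}$. Expanding $\|\nabla\psi+Y\psi\|^2\ge0$ gives, on the ball,
$$H'\ge-\nabla^2+|Y|^2\ge\operatorname{div}Y\ge(K-3)\sqrt\Delta.$$
Since $E\le(K-4)\sqrt\Delta$, this proves (6).

We next use Agmon's identity $\langle gu,(H'-E)gu\rangle=\|\,|\nabla g|\,u\|^2$ [20], with
$$g(y)=\Big(e^{\frac12\Delta^{1/4}(10d-|y-z|)}-1\Big)_+.$$
Here $|\nabla g|^2\le\frac12\sqrt\Delta\,(g^2+1)$, so (6) gives $\|gu\|\le\|u\|_{L^2(\Lambda)}$. Thus
$$\|u\|_{L^2(B(z,6d))}\le2e^{-2t^4}\|u\|_{L^2(\Lambda)}.$$
Caccioppoli's inequality gives the same bound for $\nabla u$ on $B(z,3d)$, up to a factor $\Delta^C$.

Let $\theta$ be $1_U$ mollified at radius $d$. The support of $\nabla\theta$ is covered by $\Delta^C$ such balls. Hence
$$\|(H'-E)\theta u\|=\|2\nabla\theta\cdot\nabla u+(\nabla^2\theta)u\|\le e^{-t^4}\|u\|_{L^2(\Lambda)}.$$
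Apply the resolvent, whose norm is at most $e^{t^2}$, and use $\chi_x\theta=\chi_x$. ∎

**Proof of (a) and (b).** We follow the multiscale method of Fröhlich and Spencer and of von Dreifus and Klein [21]. We use a scale-dependent truncation as in [11] and a radial iteration as in [22]. The details are included because the dependence on $\Delta$ matters.

*Step 1: good cubes.* Let $\chi_\partial$ be the sum of $\chi_z$ over $r-1\le|z-x|\le r$. Suppose that $u$ solves the Schrödinger equation in $\Lambda_r(x)$, with $r\ge L_0$, energy $E\in I$ and a nonnegative potential. Let $G$ be the corresponding Dirichlet resolvent. Cutting off $u$ in the boundary layer and using Caccioppoli's inequality gives
$$\|\chi_yu\|\le r^2\,\|\chi_yG\chi_\partial\|\max_{r-1\le|z-x|\le r}\|\chi_zu\|\qquad(|y-x|\le r-2).\tag{7}$$

Put
$$L_{j+1}=\lceil L_j^{3/2}\rceil,\qquad\mu_0=8\Delta^{-\beta},\qquad\mu_{j+1}=\mu_j-C_1L_j^{-1/4},$$
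where $C_1$ is a large constant. Since $\sum_jL_j^{-1/4}\le C\Delta^{-1/2}$, we have $\mu_j\ge7\Delta^{-\beta}$ for all $j$.

For $L=L_j$, call $\Lambda=\Lambda_L(x)$ *good* at $E$ if $G=(H_\Lambda^L-E)^{-1}$ satisfies
$$\|G\|\le e^{\sqrt L},\qquad\|\chi_xG\chi_\partial\|\le e^{-\mu_jL}.$$
Otherwise call it *bad*. Cubes whose centers are more than $5L$ apart depend on disjoint parts of the noise.

In a good cube, take any nonnegative potential within $2e^{-2L}$ of $V_L$. By the resolvent identity and (7), its solutions at energy $E$ satisfy
$$\|\chi_xu\|\le2L^2e^{-\mu_jL}\max_{|z-x|\le L}\|\chi_zu\|.\tag{8}$$

We prove by induction that, whenever $|x-y|>5L_j$,
$$\mathbb P\big(\Lambda_{L_j}(x)\text{ and }\Lambda_{L_j}(y)\text{ are both bad at some }E\in I\big)\le\pi_j:=e^{-(\ln L_j)^{3/2}}.\tag{9}$$

Call $\Lambda_L(x)$ *$\delta$-nonresonant* at $E$ if $\operatorname{dist}(E,\operatorname{spec}H^L_\Lambda)\ge\delta$ for all its subcubes $\Lambda=\Lambda_r(z)$. Condition on one of the two cubes in (9), and apply Lemma 5 to the subcubes of the other. Except with probability $L^{30}\sqrt\delta$, at every $E\in I$ one of the two cubes is $\delta$-nonresonant.

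It remains to show that this cube, say $\Lambda_L(x)$, is good. Let $u=G\chi_\partial u_0$ with $\|u_0\|=1$. Then $\|u\|\le1/\delta$, and $u$ solves the homogeneous equation in $\Lambda_{L-2}(x)$.

*Step 2: the first scale.* Take $L=L_0$ and $\delta=e^{-t^2}$. Outside a negligible event, Lemma 6 applies throughout both cubes. Iterating it $\lfloor(L-2)/\ell_*\rfloor$ times gives $\|\chi_xu\|\le e^{-\mu_0L}$. All the excluded events together are negligible, which proves (9) for $j=0$.

*Step 3: induction.* Take $\ell=L_j$, $L=L_{j+1}$ and $\delta=e^{-\sqrt L}$. By (5), $|V_L-V_\ell|\le2e^{-2\ell}$ on both large cubes, except with probability $Ce^{-\ell}$.

Also exclude the event that either large cube contains four $\ell$-cubes that are bad at a common energy and have centers more than $5\ell$ apart. By independence and (9), its probability is at most $2(2L+1)^{12}\pi_j^2$. At each energy, the centers of bad cubes in $\Lambda_L(x)$ then lie within $5\ell$ of at most three points.

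Define
$$a_i=\max_{|z-x|\le i(\ell+2)-2}\|\chi_zu\|,\qquad1\le i\le\lfloor L/(\ell+2)\rfloor.$$
Always $a_i\le a_{i+1}$. For all but 33 values of $i$, the boundary layer of $\Lambda_{i(\ell+2)}(x)$ contains no bad center. For those values, (7), nonresonance and (8) give
$$a_i\le e^{-\mu_j\ell+2\sqrt L}\,a_{i+1}.$$
Multiplying these inequalities yields $\|\chi_xu\|\le e^{-\mu_{j+1}L}$.

The total excluded probability is
$$2(2L+1)^{12}\pi_j^2+L^{30}e^{-\sqrt L/2}+Ce^{-\ell}\le\pi_{j+1},$$
because $(3/2)^{3/2}<2$. This proves (9).

*Step 4: eigenfunctions.* For a locally bounded nonnegative potential, spectrally almost every energy has a nonzero polynomially bounded generalized eigenfunction $u$ [23]. Take such an energy in $I$, and choose $x_0$ with $\chi_{x_0}u\ne0$.

Apply the Borel–Cantelli lemma to (5) and (9). Almost surely, for all large $j$, (8) forces $\Lambda_{L_j}(x_0)$ to be bad. Therefore every $\Lambda_{L_j}(z)$ with $5L_j<|z-x_0|\le30L_{j+1}$ is good.

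If $20L_j\le|x-x_0|\le20L_{j+1}$, we can iterate (8) at least $|x-x_0|/3L_j$ times. Each iteration gains a factor $e^{-6L_j/\Delta^\beta}$. Thus $\|\chi_xu\|$ is at most a polynomial times $e^{-2|x-x_0|/\Delta^\beta}$. Every such $u$ is square integrable, so the spectrum in $I$ is pure point. Since $2>\sqrt3$, the decay bound in (a) holds in the Euclidean norm.

*Step 5: dynamics.* We argue as in [24]. Let $\psi_i$ be an orthonormal eigenbasis for the spectral subspace of $I$. The supremum in (b) is at most
$$\sum_i\|\chi_x\psi_i\|\,\|\chi_0\psi_i\|.$$
Since $V\ge0$, the Feynman–Kac formula gives, for every $z$,
$$\sum_i\|\chi_z\psi_i\|^2\le e\operatorname{tr}(\chi_ze^{-H/\Delta}\chi_z)\le C\Delta^{3/2}.$$
By Cauchy–Schwarz, the first sum is always at most $C\Delta^{3/2}$.

Now let $5L_j<|x|\le5L_{j+1}$. Except with probability $\pi_j+2e^{-L_j}$, each $\psi_i$ satisfies (8) at $0$ or at $x$. The first sum is then at most $C\Delta^{3/2}L_j^5e^{-\mu_jL_j}$. Taking expectations proves (b). ∎

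**Proof of (c).** Use Dirichlet bracketing with cubes of side $d_0=\Delta^{-1/4}$. On the cube centered at the origin, write $\varphi=\varphi(0)\Gamma+\varphi^\perp$. The field $\varphi^\perp$ is independent of $\varphi(0)$ and vanishes at the origin. With probability tending to one, its gradient is at most $t^{1/8}$ on the cube. In that case
$$|\varphi|\le|\varphi(0)|+o\big(\sqrt{E_b/\Delta}\big)$$
throughout the cube.

Since $d_0^2E_b=b\sqrt t\to\infty$, Weyl's law for the free cube applies. The variable $\Delta|\varphi(0)|^2$ is exponential with mean $\Delta\gg E_b$. Therefore
$$\mathcal N(E_b)\ge\frac{1-o(1)}{6\pi^2\Delta}\int_0^{E_b}(E_b-V)^{3/2}\,dV=(1-o(1))\frac{E_b^{5/2}}{15\pi^2\Delta}.\qquad∎$$

## References and Notes

1. P. W. Anderson, *Phys. Rev.* **109**, 1492 (1958).
2. S. S. Kondov, W. R. McGehee, J. J. Zirbel, B. DeMarco, *Science* **334**, 66 (2011).
3. R. C. Kuhn *et al.*, *New J. Phys.* **9**, 161 (2007); A. Yedjour, B. A. van Tiggelen, *Eur. Phys. J. D* **59**, 249 (2010).
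4. C. A. Müller, B. Shapiro, *Phys. Rev. Lett.* **113**, 099601 (2014).
5. F. Jendrzejewski *et al.*, *Nat. Phys.* **8**, 398 (2012); G. Semeghini *et al.*, *Nat. Phys.* **11**, 554 (2015).
6. D. Delande, G. Orso, *Phys. Rev. Lett.* **113**, 060601 (2014).
7. M. Pasek, G. Orso, D. Delande, *Phys. Rev. Lett.* **118**, 170403 (2017).
8. X. Yu *et al.*, arXiv:2602.07654 (2026).
9. S. Pilati, S. Giorgini, M. Modugno, N. Prokof'ev, *New J. Phys.* **12**, 073003 (2010).
10. K. O'Holleran, M. R. Dennis, F. Flossmann, M. J. Padgett, *Phys. Rev. Lett.* **100**, 053902 (2008); A. J. Taylor, M. R. Dennis, arXiv:1410.0383 (2014).
11. W. Fischer, H. Leschke, P. Müller, *J. Stat. Phys.* **101**, 935 (2000).
12. F. Germinet, P. D. Hislop, A. Klein, *J. Eur. Math. Soc.* **9**, 577 (2007).
13. M. V. Berry, M. R. Dennis, *J. Phys. A* **40**, 65 (2007).
14. B. Simon, *Ann. Phys.* **146**, 209 (1983).
15. T. Prat, N. Cherroret, D. Delande, arXiv:1606.02156 (2016).
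16. M. Filoche, P. Pelletier, D. Delande, S. Mayboroda, arXiv:2309.03813 (2023).
17. S. Muirhead, H. Vanneuville, *Ann. Inst. H. Poincaré Probab. Stat.* **56**, 1358 (2020).
18. H. Kesten, *J. Math. Phys.* **4**, 960 (1963).
19. F. Wegner, *Z. Phys. B* **44**, 9 (1981).
20. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton Univ. Press, 1982).
21. J. Fröhlich, T. Spencer, *Commun. Math. Phys.* **88**, 151 (1983); H. von Dreifus, A. Klein, *Commun. Math. Phys.* **124**, 285 (1989).
22. V. Chulaevsky, Y. Suhov, *Multi-scale Analysis for Random Quantum Systems with Interaction* (Birkhäuser, 2014).
23. B. Simon, *Bull. Amer. Math. Soc.* **7**, 447 (1982), Sec. C.5.
24. F. Germinet, A. Klein, *Commun. Math. Phys.* **222**, 415 (2001).
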